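# Flat Limits of Determinantal Point Processes for General Kernels and Ground Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** An L-ensemble based on the kernel $f(\varepsilon\|x-y\|)$ is known to converge in the flat limit $\varepsilon\to0$ when the ground set is finite and $f$ is analytic at $0$. We characterise the continuous isotropic kernels for which flat limits exist. The condition is that the spectral measure has all its moments, or that its tail is regularly varying with negative index, or that $f(0)-f$ is slowly varying.

We then identify the limits for finite ground measures on $\mathbb R^d$, whose support may be unbounded or lie in an algebraic variety. Convergence holds in total variation, under a moment condition that is necessary and sufficient for the usual kernels. For Matérn kernels, a local limit exists on every Radon measure. Its marginal kernel is the Green function of a power of the Laplacian with the measure as potential.

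## Introduction

Determinantal point processes (DPPs) produce samples whose points avoid one another. The usual construction is the L-ensemble: one picks a kernel $f(\varepsilon\|x-y\|)$ and weights each configuration by the determinant of its kernel matrix. The inverse length-scale $\varepsilon$ has to be tuned, and one way to dispense with it is to send it to $0$. This *flat limit* was introduced in interpolation theory by Driscoll and Fornberg [7]. Sufficient conditions for flat interpolants to converge to polyharmonic splines are given in [12, 15].

Barthelmé, Tremblay, Usevich and Amblard [2] showed that L-ensembles have non-trivial flat limits when the ground set is finite and $f$ is analytic at $0$. The limits are extended L-ensembles [16], built from polynomials and an odd power of the distance. The proofs rest on the determinant expansions of [3]. Usevich and Barthelmé [17] later obtained the limiting spectral data, and hence the limiting marginal kernels, for finite sets that are not unisolvent (see also [6]). Gaussian process regression is treated in [1].

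These results concern finitely many points, and they prescribe the local form of the kernel. For instance, a Matérn kernel is covered by [2] only if its parameter is a half-integer. The same paper leaves open the case of continuous DPPs, singling out non-compact spaces as the harder part. It also asks about letting the size of the ground set grow as $\varepsilon\to0$.

### Contributions

We show the following.

- **Flat limits need not exist, and we determine exactly when they do** (Theorem 5.1). The kernels that have them are classified by an index $\beta\in[0,\infty]$. The kernels of [2] have $\beta$ odd or infinite.
- **The two main theorems of [2] extend to every index and to general finite ground measures** (Theorems 5.2 and 5.3). Convergence holds in total variation under an explicit moment condition. When that moment is infinite, the process escapes to infinity.
- **Local limits exist without any moment condition, even for infinite measures** (Theorem 5.4).
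- **The limits $\varepsilon\to0$ and $n\to\infty$ may be taken together**, at any relative speed (Corollary 6.1).

As an example, sample $m$ points on $\mathbb R$ using the Gaussian kernel and the ground measure $(1+x^2)^{-a}dx$, with $a>1/2$. If $a>m-1/2$, the law converges in total variation to the one with density proportional to
$$\prod_{i<j}(x_i-x_j)^2\prod_i(1+x_i^2)^{-a}.$$
Otherwise at least one point goes to infinity. On the other hand, the Weierstrass kernel $f(t)=\sum_{j\ge1}2^{-j}\cos(2^jt)$ has no flat limit on some finite subsets of $\mathbb R$.

Several ideas come from earlier work. Schur complements of rescaled kernel matrices are central in [3, 17]. The space $\Pi_k$ of Section 4 is the least interpolation space of de Boor and Ron [5]. That a local scaling limit forces self-similarity and a regularly varying normalisation is familiar from tangent fields [8, 14]. The link between the tail of a measure and its Fourier transform near $0$ is classical [13].

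Our results have limitations. As in [2], kernels are isotropic. When the spectrum consists of finitely many spheres, we prove that fixed-size limits exist but describe them only implicitly. For kernels whose spectral tail is not comparable to a power, our necessary and sufficient moment conditions differ by an arbitrarily small exponent. For infinite measures we cover two families of scalings, not all of them.

### Practical implications

The scale-free DPPs proposed in [16] use the kernel $\pm\|x-y\|^\beta$. For odd $\beta$, they were shown in [2] to be flat limits. Here all of them are obtained as flat limits, together with logarithmic versions for even $\beta$. They remain valid limits for continuous data with light enough tails.

### Structure of the paper

Sections 1 and 2 contain definitions. Sections 3 and 4 present special cases, first on the line and then in $\mathbb R^d$. The general theorems are stated in Section 5, and Section 6 draws some consequences. The main proofs are in the appendices.

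## 1. Definitions and background

### 1.1 Kernels, orders and indices

A *kernel* is a continuous, non-constant, positive semi-definite function $f(\|x-y\|)$ on $\mathbb R^d\times\mathbb R^d$, normalised by $f(0)=1$. By Bochner's theorem,
$$L_\varepsilon(x,y):=f(\varepsilon\|x-y\|)=\int e^{i\xi\cdot(x-y)}\rho_\varepsilon(d\xi),$$
where $\rho$ is a rotation-invariant probability measure and $\rho_\varepsilon$ is its image under $\omega\mapsto\varepsilon\omega$. Put
$$T(t)=\rho(\|\omega\|>t),\qquad M_j(t)=\int_{\|\omega\|\le t}\|\omega\|^{2j}d\rho,\qquad s_q(\varepsilon)=\int\min(1,\|\xi\|)^{2q}d\rho_\varepsilon ,$$
for integers $j\ge0$ and real $q\ge0$. The quantity $s_q$ is non-increasing in $q$. For $\lambda\ge1$,
$$T(1/\varepsilon)\le s_q(\varepsilon)\le s_q(\lambda\varepsilon)\le\lambda^{2q}s_q(\varepsilon).\tag{1}$$

**Definition 1.1.** The *order* $r\in\{1,2,\dots,\infty\}$ of a kernel is the least integer $k$ for which $T(1/\varepsilon)$ is not $o(s_k(\varepsilon))$ as $\varepsilon\to0$. If there is no such integer, $r=\infty$.

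**Definition 1.2.** A kernel is *regular of index $\beta$* in each of the following cases:

- $\beta=\infty$: all moments of $\rho$ are finite;
- $0<\beta<\infty$: $T(\lambda t)/T(t)\to\lambda^{-\beta}$ as $t\to\infty$, for all $\lambda>0$;
- $\beta=0$: $(1-f(\lambda t))/(1-f(t))\to1$ as $t\to0$, for all $\lambda>0$.

A regular kernel has order $r=\lfloor\beta/2\rfloor+1$ (Appendix A). The Gaussian kernel has $\beta=\infty$. The Matérn kernel with parameter $\beta/2$ has spectral density proportional to $(c+\|\omega\|^2)^{-(d+\beta)/2}$, so its index is $\beta$ and $T(t)\asymp t^{-\beta}$.

A kernel is *degenerate* if $\rho$ is carried by finitely many spheres centred at $0$, radius $0$ being allowed. Such kernels have $\beta=\infty$. For any other kernel, a polynomial that vanishes $\rho$-almost everywhere has infinitely many zeros on every ray, and is therefore zero.

For $\beta<\infty$, define
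$$\varphi_\beta(x,y)=\begin{cases}\mathbb 1_{x=y}&\beta=0,\\ (-1)^r\|x-y\|^\beta\log\|x-y\|&\beta\in\{2,4,\dots\},\\ (-1)^r\|x-y\|^\beta&\text{otherwise.}\end{cases}$$

### 1.2 Notation, and a determinant lemma

We write $\langle x\rangle=1+\|x\|$. The unit sphere has area $|\mathbb S|$ and uniform probability measure $\sigma$. Let $\mathcal P_{<k}$ be the space of real polynomials of degree less than $k$. Given $S\subset\mathbb R^d$:

- $p_k$ is the dimension of $\mathcal P_{<k+1}$ restricted to $S$, with $p_{-1}=0$;
- $V_{<k}(x)$ is the vector of values at $x$ of a basis of $\mathcal P_{<k}$ restricted to $S$;
- $\mathcal U_k(S)$ is the space of finitely supported real measures on $S$ that annihilate $\mathcal P_{<k}$.

For a measure $u$, put $u(g)=\int g\,du$ and $\hat u(\xi)=\int e^{i\xi\cdot x}du(x)$. For a function $C$ of two variables, put $C[u,v]=\iint C\,du\,dv$ and $C[u]=C[u,u]$. Thus $L_\varepsilon[u,v]=\int\hat u\bar{\hat v}\,d\rho_\varepsilon$. If $u$ has compact support and annihilates $\mathcal P_{<k}$, then Taylor's formula gives
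$$|\hat u(\xi)|\lesssim\min(1,\|\xi\|)^k,\qquad \hat u(\xi)=i^kg^k_u(\xi)+O(\|\xi\|^{k+1}),\qquad g^k_u(\xi):=\int\frac{(\xi\cdot x)^k}{k!}du(x).\tag{2}$$
Here $g_u^k=0$ if and only if $u$ annihilates $\mathcal P_{<k+1}$.

For $0<\beta<\infty$, let $\nu_\beta(d\xi)=\beta|\mathbb S|^{-1}\|\xi\|^{-d-\beta}d\xi$, so that $\nu_\beta(\|\xi\|>t)=t^{-\beta}$. By [18, Corollary 8.13, Theorems 8.16 and 8.17], there is $c_\beta>0$ such that
$$\int\hat u\bar{\hat v}\,d\nu_\beta=c_\beta\,\varphi_\beta[u,v]\qquad\text{for }u,v\in\mathcal U_r(\mathbb R^d).\tag{3}$$
We set $c_0=1$.

For matrices $C$, $V$, $N$ of sizes $m\times m$, $m\times p$, $p\times p$, with $C$ and $N$ symmetric, let
$$\Delta(C,V,N)=(-1)^p\det\begin{pmatrix}C&V\\V^\top&-N\end{pmatrix}.$$

**Lemma 1.3.**

1. If $N\succ0$, then $\Delta(C,V,N)=\det N\,\det(C+VN^{-1}V^\top)$.
2. If $C\succeq0$ and $0\preceq N\preceq I$, then $0\le\Delta(C,V,N)\le\prod_i(C_{ii}+\|V_{i,:}\|^2)$.
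3. If $V$ has rank $p$, then $\Delta(C,V,0)=\det(V^\top V)\det(Q^\top CQ)$, where the columns of $Q$ are an orthonormal basis of $\ker V^\top$. Otherwise $\Delta(C,V,0)=0$.

*Proof.* Part 1 is Schur's formula, and part 3 is [3, Lemma 3.10]. For part 2 we may assume $C\succ0$. Then $\Delta=\det C\,\det(N+V^\top C^{-1}V)$ is non-negative and increases with $N$. At $N=I$, use part 1 and Hadamard's inequality. ∎

### 1.3 Regular variation

We use the following facts from [4, §§1.4–1.5]. Let $h>0$ be measurable, and suppose that $h(\lambda t)/h(t)$ has a finite positive limit as $t\to\infty$ for every $\lambda>0$.

- The limit is $\lambda^a$ for some real $a$, and convergence is locally uniform in $\lambda$. One says that $h$ is *regularly varying* of index $a$, and *slowly varying* if $a=0$.
- (Potter.) For each $\delta>0$ and all large $t,t'$, we have $h(t')/h(t)\le2\max\{(t'/t)^{a+\delta},(t'/t)^{a-\delta}\}$.
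- (Karamata.) If $a>-1$ and $h$ is locally integrable, $\int_0^th\sim th(t)/(a+1)$. If $a<-1$, then $\int_t^\infty h\sim th(t)/|a+1|$.

Regular variation at $0$ is defined in the same way.

## 2. L-ensembles and extended L-ensembles on a measure space

Throughout, $\mu$ is a non-zero Radon measure on $\mathbb R^d$ with support $S$. A finite ground set corresponds to its counting measure.

### 2.1 Finite measures

Let $\mu$ be finite, and equip finite configurations with the measure $\Lambda=\sum_{m\ge0}\mu^{\otimes m}/m!$. For $X=(x_1,\dots,x_m)$, write $C_X=[C(x_i,x_j)]$, and let $V_X$ be the matrix with rows $V(x_i)^\top$.

The *L-ensemble* $\mathrm{DPP}(L)$ has $\Lambda$-density proportional to $\det L_X$. Following [16], the *extended L-ensemble* $\mathrm{DPP}(C;V)$ has density proportional to $\Delta(C_X,V_X,0)$. Conditioning on $m$ points gives $|\mathrm{DPP}|_m(L)$ and $|\mathrm{DPP}|_m(C;V)$. By Lemma 1.3, $\mathrm{DPP}(C;V_{<k})$ depends on $C$ only through the form $C[\cdot,\cdot]$ on $\mathcal U_k(S)$.

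We say that $\mathcal X_\varepsilon$ *escapes* if $\mathbb P(\mathcal X_\varepsilon\subset B)\to0$ for every bounded set $B$.

### 2.2 Radon measures

Let $\gamma>0$, and let $\mathcal H_\varepsilon$ be the reproducing kernel Hilbert space of $\gamma L_\varepsilon$. For finite $\mu$, the process $\mathrm{DPP}(\gamma L_\varepsilon)$ is determinantal with marginal kernel $\gamma L_\varepsilon(I+\gamma L_\varepsilon)^{-1}$ (see [9]). This is the reproducing kernel for the squared norm $\|g\|^2_{\mathcal H_\varepsilon}+\|g\|^2_{L^2(\mu)}$. Hence, for finitely supported $u$,
$$K_\varepsilon[u]=\sup_{g\in\mathcal H_\varepsilon}\big\{2u(g)-\|g\|^2_{\mathcal H_\varepsilon}-\|g\|^2_{L^2(\mu)}\big\}.\tag{4}$$

Point processes converge *locally in total variation* if their restrictions to each bounded Borel set converge in total variation.

**Lemma 2.1.** Let $K_n$ be positive semi-definite marginal kernels of DPPs on $S$. Suppose that $K_n\to K$ pointwise, and that $\sup_nK_n(x,x)$ is locally bounded. Then the processes converge locally in total variation to a DPP with marginal kernel $K$.

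*Proof.* The restriction to a bounded set $B$ has $\Lambda$-density
$$\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{B^j}\det (K_n)_{X\cup Y}\,\mu^{\otimes j}(dY).$$
Hadamard's inequality allows dominated convergence, first in this series and then in $X$. The limiting laws are consistent in $B$. ∎

For infinite $\mu$, we define $\mathrm{DPP}(\gamma L_\varepsilon)$ as the local limit of the L-ensembles on increasing balls. This limit exists and has marginal kernel (4). Indeed, the suprema for the restricted measures decrease and are at least (4). Their maximisers are bounded in $\mathcal H_\varepsilon$, and Fatou's lemma applied to a weak limit gives the reverse inequality in the limit. Lemma 2.1 then applies.

## 3. The flat limit of fixed-size L-ensembles (univariate case)

Let $d=1$, let $\mu$ be finite, and let $\mathcal X_\varepsilon\sim|\mathrm{DPP}|_m(L_\varepsilon)$ with $1\le m\le|S|$. Both statements below are special cases of Theorem 5.2.

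**Corollary 3.1.** Let the kernel be regular and non-degenerate, and let $m\le r$. If $\int x^{2m-2}d\mu<\infty$, then $\mathcal X_\varepsilon$ converges in total variation to the process with density proportional to $\prod_{i<j}(x_i-x_j)^2$. Otherwise it escapes.

For Gaussian $\mu$, the limit is the eigenvalue process of the Gaussian unitary ensemble.

**Corollary 3.2.** Take a Matérn kernel of index $\beta$, and let $m>r$. Then $\mathcal X_\varepsilon$ converges in total variation to $|\mathrm{DPP}|_m(\varphi_\beta;V_{<r})$ if
$$\int|x|^\beta d\mu<\infty\quad(\beta\text{ not an even integer}),\qquad\int|x|^\beta\log\langle x\rangle\,d\mu<\infty\quad(\beta\text{ an even integer}).$$
Otherwise it escapes.

## 4. The flat limit of fixed-size L-ensembles (multivariate case)

### 4.1 Scales and limiting kernels

To each integer $0\le k\le r$, called a *level*, we attach a scale $\tau_k$, a kernel $C_k$ and a weight $w_k$. There are three types of level. The first two make sense for any kernel, and the third for regular kernels.

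**(I) $k<r$ and $M_k(\infty)<\infty$.** Let $\Pi_k$ be the span of the polynomials $g^j_u$ with $j<k$ and $u\in\mathcal U_j(S)$. Let $\pi$ be the projection of $L^2(\rho)$ onto the orthogonal complement of $\Pi_k$. Set
$$\tau_k=\varepsilon^{2k},\qquad C_k(x,y)=\langle\pi g^k_{\delta_x},\pi g^k_{\delta_y}\rangle_{L^2(\rho)},\qquad w_k(x)=\langle x\rangle^{2k}.$$

**(II) $k<r$ and $M_k(\infty)=\infty$.** For a regular kernel this can happen only if $\beta=2k$. Set
$$\tau_k=\varepsilon^{2k}M_k(1/\varepsilon),\qquad C_k(x,y)=\int g^k_{\delta_x}g^k_{\delta_y}\,d\sigma,\qquad w_k(x)=\langle x\rangle^{2k}.$$

**(III) $k=r<\infty$.** Set $\tau_r=T(1/\varepsilon)$ if $\beta>0$, and $\tau_r=1-f(\varepsilon)$ if $\beta=0$. Set
$$C_r=c_\beta\varphi_\beta,\qquad w_r(x)=\begin{cases}\langle x\rangle^\beta\log(e\langle x\rangle)&\beta\in\{2,4,\dots\},\\\langle x\rangle^\beta&\text{otherwise.}\end{cases}$$

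In all cases $\tau_k\asymp s_k$, and $\tau_k=o(\tau_{k-1})$ for $k\ge1$ (Appendix A). Our moment condition is the following.

> **(M$_k$)** $\int w_k\,d\mu<\infty$. If $k=r$, we also require either that $T(t)\asymp t^{-\beta}$ as $t\to\infty$, or that $\mu$ has a finite moment of some order greater than $\beta$.

Suppose that no non-zero element of $\mathcal P_{<k}$ vanishes on $S$. Then $\Pi_k=\mathcal P_{<k}$. The Wronskian of [2] is the Gram matrix of the functions $(i\omega)^{\mathbf a}/\mathbf a!$ in $L^2(\rho)$, so in case (I) $C_k$ is the kernel $V_k\bar WV_k^\top$ found there.

### 4.2 Universal limits

The *level of a size* $m$, for $1\le m\le|S|$, is
$$k=\min\big(r,\ \min\{j:p_j\ge m\}\big).$$

**Corollary 4.1.** Let the kernel be regular and non-degenerate, let $k$ be the level of $m$, and assume (M$_k$). The limit of $|\mathrm{DPP}|_m(L_\varepsilon)$ depends only on $\mu$, $m$ and $\beta$ in each of the following cases.

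1. $k<r$ and $m=p_k$. The limiting density is proportional to $\det\big((V_{<k+1})_X\big)^2$.
2. The level $k$ is of type (II).
3. $k=r$. The limit is $|\mathrm{DPP}|_m(\varphi_\beta;V_{<r})$.

*Proof.* Apply Theorem 5.2. In case 1, $C_k$ induces a positive definite form on $\mathcal U_k(S)/\mathcal U_{k+1}(S)$. It therefore agrees on $\mathcal U_k(S)$ with $V'(x)^\top V'(y)$, for some $V'$ that completes $V_{<k}$ to a basis $V_{<k+1}$. Conclude with Lemma 1.3. ∎

Case 2 has no analogue in [2]. It occurs for Matérn kernels with integer parameter. When $\beta=0$, case 3 gives $m$ independent points conditioned to be distinct, so repulsion at a distance is lost.

## 5. The flat limit of fixed-size and varying-size L-ensembles: general theorems

### 5.1 Existence

**Theorem 5.1.** For a kernel on $\mathbb R^d$, the following are equivalent.

1. The kernel is regular.
2. For every compactly supported $\mu$ and every $m$, $|\mathrm{DPP}|_m(L_\varepsilon)$ converges in total variation as $\varepsilon\to0$.
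3. For every finite ground set and every $m$, $|\mathrm{DPP}|_m(L_\varepsilon)$ converges as $\varepsilon\to0$.

In 2 and 3, only ensembles that are defined for all small $\varepsilon$ are considered.

*Proof.* See Appendix C. ∎

**Example.** Let $\|\omega\|$ equal $2^j$ with probability $2^{-j}$, for $j\ge1$. The second moment is infinite, $T$ is not regularly varying, and $1-f(\varepsilon)\le2s_1(\varepsilon)=O(\varepsilon)$. So the kernel is not regular. In dimension one it is the Weierstrass kernel of the introduction.

**Remark.** Suppose that $f$ is analytic at $0$. Then all the determinants are power series in $\varepsilon$, so statement 3 holds. If the first odd term of $f$ has degree $2r_0-1$, comparing the expansion of $L_\varepsilon[u]$ with Lemma A.3 gives $T(t)\sim ct^{1-2r_0}$ and $r=r_0$. Thus $r$ extends the smoothness order of [2].

### 5.2 The fixed-size case

**Theorem 5.2.** Let the kernel be regular and non-degenerate, and let $\mu$ be finite. Let $1\le m\le|S|$ have level $k$, and let $\mathcal X_\varepsilon\sim|\mathrm{DPP}|_m(L_\varepsilon)$.

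1. Under (M$_k$), $\mathcal X_\varepsilon$ converges in total variation to $|\mathrm{DPP}|_m(C_k;V_{<k})$.
2. If $\int w_k\,d\mu=\infty$, then $\mathcal X_\varepsilon$ escapes.

*Proof.* See Appendix B. ∎

The two cases are exhaustive when $k<r$, and also when $T(t)\asymp t^{-\beta}$.

**Remark.** The second requirement in (M$_r$) cannot be dropped. Let $0<\beta<2$ and $m=2$. Take $\rho$ absolutely continuous, with both $T(t)$ and $\mu(\|x\|>t)$ asymptotic to $t^{-\beta}\log^{-2}t$. Then $\int w_1\,d\mu<\infty$.

Consider the unnormalised density $(1-f(\varepsilon\|x-y\|)^2)/\tau_1$. On any fixed ball, its mass converges to a limit that is bounded independently of the ball. For a large constant $K$, the region $\{\|x\|\le K,\ \|y\|>K/\varepsilon\}$ has mass bounded away from $0$, because $f$ vanishes at infinity. So the laws are not tight.

### 5.3 The varying-size case

**Theorem 5.3.** Let the kernel be regular and non-degenerate, and let $\mu$ be finite. Let $\gamma=\gamma(\varepsilon)>0$ and $\mathcal X_\varepsilon\sim\mathrm{DPP}(\gamma L_\varepsilon)$.

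1. Suppose that, for some level $k$, $\gamma\tau_k\to\alpha\in[0,\infty)$ and, if $k\ge1$, $\gamma\tau_{k-1}\to\infty$. Under (M$_k$), $\mathcal X_\varepsilon$ converges in total variation to $\mathrm{DPP}(\alpha C_k;V_{<k})$. If instead $\alpha>0$ and $\int w_k\,d\mu=\infty$, then $\mathcal X_\varepsilon$ escapes.
2. If $\gamma\tau_k\to\infty$ at every level, then $\mathbb P(|\mathcal X_\varepsilon|\ge m)\to1$ for every integer $m\le|S|$.

*Proof.* See Appendix B. ∎

The theorem also holds along sequences $\varepsilon_n\to0$. Every scaling falls into one of its two cases along a subsequence. When $\alpha=0$, the limit is the projection DPP associated with $\mathcal P_{<k}$.

### 5.4 Arbitrary Radon measures

Even when some points escape, the remaining ones can have a limit.

**Theorem 5.4.** Let $\mu$ be any non-zero Radon measure, and let $\mathcal X_\varepsilon\sim\mathrm{DPP}(\gamma L_\varepsilon)$.

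1. Let the kernel be regular with $0<\beta<\infty$, and let $\gamma T(1/\varepsilon)\to\alpha\in(0,\infty)$. Assume one of the following:
   - (a) $\mu$ is finite;
   - (b) $\rho$ has a density $\varrho(\|\omega\|)$, where $\varrho$ is regularly varying of index $-d-\beta$ and $1/\varrho$ is locally bounded.

   Put $\vartheta=\alpha\beta/|\mathbb S|$ and $\mathcal E(g)=(2\pi)^{-2d}\vartheta^{-1}\int|\hat g(\xi)|^2\|\xi\|^{d+\beta}d\xi$. Then $\mathcal X_\varepsilon$ converges locally in total variation to the DPP whose marginal kernel on $S$ is given by
   $$K_\star[u]=\sup_{g\in C_c^\infty(\mathbb R^d)}\big\{2u(g)-\mathcal E(g)-\|g\|_{L^2(\mu)}^2\big\}.$$

2. Let $\rho$ dominate a positive multiple of Lebesgue measure near $0$. Suppose that $\gamma\varepsilon^{2k-2}\to\infty$ and $\gamma s_k\to0$ for some integer $k\ge1$. Then $\mathcal X_\varepsilon$ converges locally in total variation to the projection DPP associated with $\mathcal P_{<k}\cap L^2(\mu)$.

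*Proof.* See Appendix D. ∎

Matérn kernels satisfy (b). Part 2 applies to both Matérn and Gaussian kernels. The kernel $K_\star$ is the Green function of $((2\pi)^d\vartheta)^{-1}(-\Delta)^{(d+\beta)/2}+\mu$, where $\Delta$ here denotes the Laplacian. For Lebesgue measure,
$$K_\star(x,y)=\frac1{(2\pi)^d}\int\frac{e^{i\xi\cdot(x-y)}}{1+\|\xi\|^{d+\beta}/((2\pi)^d\vartheta)}\,d\xi .$$

Some assumption on $\rho$ is needed when $\mu$ is infinite. If $\rho$ is singular and $\mu$ is Lebesgue measure, then $\mathcal H_\varepsilon\cap L^2(\mu)=\{0\}$. By (4), $\mathcal X_\varepsilon$ is then empty for every $\varepsilon$.

## 6. Practical consequences

In applications, the ground set is often a large sample from a distribution $\mu$. Discrete-to-continuous limits of DPPs are studied in [11]. The next result shows that they can be combined freely with the flat limit.

**Corollary 6.1.** Let the kernel be regular and non-degenerate, with $\beta>0$. Let $S$ be compact, and let $\mu_n$ be finite measures carried by $S$ that converge weakly to $\mu$. For any sequence $\varepsilon_n\to0$, the ensembles of Theorem 5.2 and of Theorem 5.3(1), formed with $\mu_n$ and $\varepsilon_n$, converge in distribution to the limits given there for $\mu$.

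*Proof.* See Section B.5. ∎

In particular, this applies almost surely to the empirical measures of an i.i.d. sample.

For unbounded data, Theorem 5.2 limits the size of a sample drawn in the flat limit. A smooth kernel needs moments of order $2k$ to draw more than $p_{k-1}$ points. A Matérn kernel can draw samples of every size as soon as $\int w_r\,d\mu<\infty$. Rough kernels are therefore the safer choice for heavy-tailed data.

## 7. To conclude

The existence of flat limits for an isotropic kernel is equivalent to a regular variation property. The limits found in [2] are the odd-index and infinite-index members of a continuous family. They persist on non-compact spaces up to an explicit moment threshold.

We have not studied rates of convergence, anisotropic kernels, or the positions of the escaping points. For smooth kernels on infinite measures, scalings that grow faster than every power of $1/\varepsilon$ also remain to be understood.

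## Appendix A. The scales $s_q$

**Lemma A.1.** Consider any kernel, and let $j<r$ be an integer.

1. We have $s_{j+1}=o(s_j)$ and $s_j\sim\varepsilon^{2j}M_j(1/\varepsilon)$. The function $M_j$ is slowly varying, and $M_i(\infty)<\infty$ for $i<j$.
2. If $M_j(\infty)=\infty$, then $s_{j+1/2}^2=o(s_js_{j+1})$.

Moreover, $M_r(\infty)=\infty$ if $r<\infty$. Hence $r=\infty$ if and only if all moments of $\rho$ are finite.

*Proof.* 1. For $0<\delta<1$ we have $s_{j+1}\le\delta^2s_j+T(\delta/\varepsilon)$. The last term is $o(s_j)$ by Definition 1.1 and (1). So $s_{j+1}=o(s_j)$.

Since $s_j=\varepsilon^{2j}M_j(1/\varepsilon)+T(1/\varepsilon)$, we get $T(t)=o(t^{-2j}M_j(t))$ and the stated equivalence. For $\lambda>1$,
$$M_j(\lambda t)-M_j(t)\le(\lambda t)^{2j}T(t)=o(M_j(t)).$$
So $M_j$ is slowly varying. Then $T(t)=O(t^{1-2j})$, and the lower moments are finite.

2. Let $y=\min(1,\|\xi\|)$, and take expectations under the probability measure $y^{2j}\rho_\varepsilon/s_j$. Then $\eta^2:=\mathbb Ey^2=s_{j+1}/s_j\to0$, and the claim is that $\mathbb Ey=o(\eta)$. For fixed $\delta\in(0,1)$,
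$$\mathbb Ey\le2\delta\eta+\frac\eta\delta\,\mathbb P(\delta\eta<y\le\eta/\delta).$$
For small $\varepsilon$, this probability is at most $(M_j(t/\delta^2)-M_j(t))/M_j(1/\varepsilon)$, where $t=\delta\eta/\varepsilon\le1/\varepsilon$. It tends to $0$. Along subsequences with $t$ bounded, this is because $M_j(\infty)=\infty$. Along subsequences with $t\to\infty$, it follows from slow variation.

Finally, if $M_k(\infty)<\infty$, then $T(1/\varepsilon)=o(\varepsilon^{2k})=o(s_k)$, so $k\ne r$. ∎

**Lemma A.2.** For any kernel and any $u\in\mathcal U_k(\mathbb R^d)\setminus\mathcal U_{k+1}(\mathbb R^d)$,
$$\int_1^2L_{\lambda\varepsilon}[u]\,d\lambda\asymp s_k(\varepsilon).$$

*Proof.* The left side equals $\int\Phi(\|\xi\|)d\rho_\varepsilon$, where $\Phi(t)=\int_1^2\int|\hat u(\lambda t\theta)|^2\sigma(d\theta)\,d\lambda$. By (2), $\Phi(t)\asymp t^{2k}$ near $0$. The function $\Phi$ is continuous, and it is positive for $t>0$ because $\hat u$ is analytic and non-zero. By the Riemann–Lebesgue lemma, $\Phi(t)\to\sum_xu(\{x\})^2>0$ as $t\to\infty$. Hence $\Phi(t)\asymp\min(1,t)^{2k}$. ∎

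**Lemma A.3.** Let the kernel be regular with $\beta<\infty$. Then $r=\lfloor\beta/2\rfloor+1$, $s_r\asymp\tau_r$, and $s_q\lesssim\tau_r$ for every $q>\beta/2$. Moreover,
$$L_\varepsilon[u,v]/\tau_r\to C_r[u,v]\qquad\text{for }u,v\in\mathcal U_r(\mathbb R^d).$$
If $\beta>0$, and $G$ is continuous with $|G(\xi)|\lesssim\min(1,\|\xi\|)^{2q}$ for some $q>\beta/2$, then
$$\tau_r^{-1}\int G\,d\rho_\varepsilon\to\int G\,d\nu_\beta.\tag{5}$$

*Proof.* For $q>0$ we have $s_q(\varepsilon)=2q\int_0^1y^{2q-1}T(y/\varepsilon)\,dy$.

*Case $\beta>0$.* The ratio $s_q/T(1/\varepsilon)$ tends to $2q/(2q-\beta)$ if $2q>\beta$, by Karamata's theorem. Otherwise it tends to infinity, by Fatou's lemma. This gives the value of $r$ and the bounds on $s_q$.

The measures $\rho_\varepsilon/\tau_r$ are rotation-invariant, and their tails converge to $t^{-\beta}$. So they converge weakly to $\nu_\beta$ on $\{\|\xi\|>\delta\}$. Choose $q'\in(\beta/2,q)$. The ball $\{\|\xi\|\le\delta\}$ contributes $O(\delta^{2q-2q'}s_{q'}/\tau_r)=O(\delta^{2q-2q'})$ to (5). This proves (5). Taking $G=\hat u\bar{\hat v}$ and using (3) gives the limit of $L_\varepsilon[u,v]$.

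*Case $\beta=0$.* Apply Lemma A.2 to $u=\delta_e-\delta_0$, with $\|e\|=1$. Locally uniform convergence gives $s_1\asymp1-f(\varepsilon)$. Hence $s_1$ is not $O(\varepsilon)$, and Lemma A.1 forces $r=1$.

By Potter's bound and $s_1\le1$, we have $T(y/\varepsilon)\le s_1(\varepsilon/y)\lesssim y^{-q}s_1(\varepsilon)$ for $0<y\le1$. So $s_q\lesssim\tau_1$. Finally, for $u,v\in\mathcal U_1$,
$$\frac{L_\varepsilon[u,v]}{\tau_1}=-\iint\frac{1-f(\varepsilon\|x-y\|)}{1-f(\varepsilon)}\,du\,dv\ \longrightarrow\ -\iint\mathbb 1_{x\ne y}\,du\,dv=\varphi_0[u,v].\qquad∎$$

## Appendix B. Proof of Theorems 5.2 and 5.3

### B.1 Interpolation residuals

Fix a non-empty set $S$ and an integer $k\ge0$, and put $p=p_{k-1}$. Choose nodes $A=\{a_1,\dots,a_p\}\subset S$ and polynomials $\ell_1,\dots,\ell_p\in\mathcal P_{<k}$ with $\ell_i(a_j)=\delta_{ij}$. We use $V=(\ell_1,\dots,\ell_p)^\top$ as the basis $V_{<k}$. For $x\in S$, let
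$$R_x=\delta_x-\sum_j\ell_j(x)\delta_{a_j}\in\mathcal U_k(S).$$
Every $u\in\mathcal U_k(S)$ satisfies $u=\int R_x\,du(x)$.

Let $k\ge1$ and $e_k(t)=e^{it}-\sum_{n<k}(it)^n/n!$, so that $|e_k(t)|\le2\min(|t|^{k-1},|t|^k)$. Since $R_x$ annihilates $\mathcal P_{<k}$,
$$\hat R_x(\xi)=e_k(\xi\cdot x)-\sum_j\ell_j(x)e_k(\xi\cdot a_j)=e_k(\xi\cdot x)+O(\langle x\rangle^{k-1}\|\xi\|^k).\tag{6}$$
We also have $|\hat R_x|\lesssim\langle x\rangle^{k-1}$. Using (6) for $\|\xi\|\le1$ and this bound for $\|\xi\|>1$, we obtain
$$|\hat R_x(\xi)|^2\lesssim H_x(\|\xi\|),\qquad H_x(t):=\min(y^{2k-2},y^{2k}),\quad y=\langle x\rangle\min(1,t).\tag{7}$$
Therefore
$$L_\varepsilon[R_x]\lesssim\langle x\rangle^{2q}s_q(\varepsilon)\qquad\text{for }k-1\le q\le k.\tag{8}$$
When $k=0$, we simply have $R_x=\delta_x$ and $L_\varepsilon[R_x]=1$.

### B.2 A factorisation

Let $\Sigma=(L_\varepsilon)_A$, and define
$$V^\varepsilon(x)=\Sigma^{-1}L_\varepsilon(A,x),\qquad C^\varepsilon(x,y)=L_\varepsilon(x,y)-V^\varepsilon(x)^\top\Sigma\,V^\varepsilon(y).$$

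**Proposition B.1.** Consider any non-degenerate kernel, regular or not. Let $k\le r$ and $x,y\in S$.

1. If $k\ge1$, then $\Sigma\succeq c\,s_{k-1}I$ for some $c>0$ and all small $\varepsilon$.
2. If $k<r$, then $C^\varepsilon(x,y)/\tau_k\to C_k[R_x,R_y]$.
3. If $k=r$, then $C^\varepsilon(x,y)=L_\varepsilon[R_x,R_y]+o(s_r)$.

*Proof.* For $u\in\mathcal U_j(S)$ with $j\le k$, let $\phi^j_u(\omega)=\hat u(\varepsilon\omega)/\sqrt{s_j}$. By (2), these functions are bounded in $L^2(\rho)$. We record three facts.

(F1) If $M_j(\infty)<\infty$, then $\phi_u^j\to i^jg_u^j/\sqrt{M_j(\infty)}$ in $L^2(\rho)$, by dominated convergence.

(F2) If $M_j(\infty)=\infty$, then $s_j/\varepsilon^{2j}\to\infty$. So $\phi^j_u\to0$ uniformly on balls, and hence weakly in $L^2(\rho)$.

(F3) If $M_j(\infty)=\infty$ and $j<r$, then $\langle\phi_u^j,\phi_v^j\rangle\to\int g^j_ug^j_v\,d\sigma$. Indeed, by (2), $\hat u\bar{\hat v}$ differs from $\mathbb 1_{\|\xi\|\le1}g_u^jg_v^j$ by $O(\min(1,\|\xi\|)^{2j+1})$. The integral of this error is $O(\sqrt{s_js_{j+1}})=o(s_j)$.

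We have $\mathbb R^A=\mathcal U_0(A)\supset\dots\supset\mathcal U_k(A)=\{0\}$. For each $j<k$, choose a basis of a complement of $\mathcal U_{j+1}(A)$ in $\mathcal U_j(A)$. Together these form a basis of $\mathbb R^A$, and we consider the corresponding functions $\phi_u^j$.

The corresponding homogeneous polynomials $g_u^j$ are linearly independent. They span $\Pi_k$, because each finitely supported measure on $S$ agrees on $\mathcal P_{<k}$ with a measure on $A$.

By Lemma A.1, the only level $j<k$ that can have an infinite moment is $j=k-1$. By (F1)–(F3) and non-degeneracy, the Gram matrix of our functions $\phi_u^j$ therefore converges to a positive definite matrix. Since $s_j\ge s_{k-1}$, part 1 follows.

Let $\pi_\varepsilon$ be the projection onto the orthogonal complement of their span. This span is also that of the functions $e^{i\varepsilon\omega\cdot a}$, $a\in A$. Hence
$$C^\varepsilon(x,y)=s_k\,\langle\pi_\varepsilon\phi^k_{R_x},\pi_\varepsilon\phi^k_{R_y}\rangle .$$

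If $M_k(\infty)<\infty$, then (F1) applies at every level up to $k$. So $\pi_\varepsilon\to\pi$ in norm, and part 2 follows.

If $M_k(\infty)=\infty$, we claim that $\phi^k_{R_x}$ is asymptotically orthogonal to each basis function $\phi_u^j$. For levels with a finite moment, this follows from (F1) and (F2). If $j=k-1$ has an infinite moment, the inner product is $O(s_{k-1/2}/\sqrt{s_{k-1}s_k})$, which tends to $0$ by Lemma A.1. As the inverse Gram matrix is bounded,
$$C^\varepsilon(x,y)=L_\varepsilon[R_x,R_y]+o(s_k).$$
This proves part 3 and, with (F3), the remaining case of part 2. ∎

By Lemma 1.3(1), for every $\gamma>0$ and every tuple $X$ in $S$,
$$\det(\gamma L_\varepsilon)_X=\det(\gamma\Sigma)\,F_\varepsilon(X),\qquad F_\varepsilon(X):=\Delta\big(\gamma C_X^\varepsilon,V^\varepsilon_X,(\gamma\Sigma)^{-1}\big).\tag{9}$$
Expanding $L_\varepsilon[R_x]$ gives
$$L_\varepsilon[R_x]=C^\varepsilon(x,x)+(V^\varepsilon(x)-V(x))^\top\Sigma\,(V^\varepsilon(x)-V(x)).$$
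Consequently,
$$C^\varepsilon(x,x)\le L_\varepsilon[R_x],\qquad\|V^\varepsilon(x)-V(x)\|^2\lesssim L_\varepsilon[R_x]/s_{k-1}\to0.\tag{10}$$

### B.3 Convergence

Let the kernel be regular, and let $\gamma$ be as in Theorem 5.3(1). For Theorem 5.2, take $\gamma=1/\tau_k$, so that $\alpha=1$. By (9), the density of $\mathcal X_\varepsilon$ is proportional to $F_\varepsilon$.

We have $(\gamma\Sigma)^{-1}\to0$. By Proposition B.1, Lemma A.3 and (10), $F_\varepsilon$ converges pointwise to
$$F(X)=\Delta(\alpha C_X,V_X,0),\qquad C(x,y):=C_k[R_x,R_y].$$
The forms $C$ and $C_k$ agree on $\mathcal U_k(S)$, so $F$ is the unnormalised density of the announced limit.

*Domination.* Under (M$_k$), there is a $\mu$-integrable function $W\ge\|V\|^2$ with $L_\varepsilon[R_x]\le W(x)\tau_k$ for small $\varepsilon$. There are three cases.

- If $k<r$, use (8) with $q=k$.
- If $k=r$ and $\mu$ has a moment of order greater than $\beta$, use (8) with $q$ slightly above $\beta/2$, together with Lemma A.3.
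- If $k=r$ and $T(t)\asymp t^{-\beta}$, use that $H_x$ is non-decreasing and vanishes at $0$. By (7),
$$L_\varepsilon[R_x]\lesssim\int_0^\infty T(t/\varepsilon)\,dH_x(t)\lesssim\varepsilon^\beta\int_0^\infty H_x(t)\,t^{-\beta-1}dt\lesssim\varepsilon^\beta w_r(x).$$
For the last step, split the integral at $1/\langle x\rangle$ and at $1$, and recall that $2r-2\le\beta<2r$.

By (10) and Lemma 1.3(2), $F_\varepsilon(X)\le\prod_i cW(x_i)$ for some constant $c$. This bound is $\Lambda$-integrable, so $F_\varepsilon\to F$ in $L^1(\Lambda)$.

*Positivity.* It remains to check that $F$ has positive mass. The function $F$ is continuous at tuples of distinct points, and $S$ is the support of $\mu$. So it suffices to find one tuple of distinct points where $F>0$.

In the varying-size case, $F(A)=1$. In the fixed-size case, choose $X\supset A$ consisting of $m$ distinct points. If $k<r$, we have $m\le p_k$, and we choose $X$ so that $\mathcal U_{k+1}(X)=\{0\}$. Then $C_k[u]>0$ for all non-zero $u\in\mathcal U_k(X)$. For $k<r$ this is because $g_u^k\ne0$. For $k=r$ it follows from (3), or directly if $\beta=0$. Lemma 1.3(3) gives $F(X)>0$.

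This proves the convergence statements of both theorems.

### B.4 Escape

Assume $\alpha>0$ and $\int w_k\,d\mu=\infty$. Then $k\ge1$, $\beta>0$, and $S$ is unbounded. We may take $\alpha=1$ in the estimates on $F$.

*Step 1: $C(x,x)\gtrsim w_k(x)$ for large $x\in S$.*

Let $k<r$. Then $C(x,x)$ is the square of $g^k_{R_x}$ in a fixed norm on homogeneous polynomials of degree $k$. We have $g^k_{R_x}=g^k_{\delta_x}+O(\langle x\rangle^{k-1})$, and $g^k_{\delta_x}$ has norm of order $\|x\|^k$. The claim follows.

Let $k=r$. By (3), (6) and a change of variables,
$$C(x,x)\ge\tfrac12\|x\|^\beta\int_{\|\xi\|\le\|x\|}|e_r(\xi_1)|^2d\nu_\beta-O(\langle x\rangle^{2r-2}).$$
The integral tends to a positive constant if $\beta>2r-2$. It is of order $\log\|x\|$ if $\beta=2r-2$. In both cases the first term is of order $w_r(x)$ and the second is negligible.

*Step 2: an exchange inequality.* Let $X$ have size $m>p$ and satisfy $F(X)>0$. Write $X^{i\to x}$ for $X$ with $x_i$ replaced by $x$. We claim that
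$$\sum_iF(X^{i\to x})\ge c_X\,C(x,x)\qquad\text{for some }c_X>0.\tag{11}$$

Write $C(x,y)=\langle\psi(x),\psi(y)\rangle$ in some Hilbert space, and put
$$G=\begin{pmatrix}C_X&V_X\\V_X^\top&0\end{pmatrix},\qquad b=\begin{pmatrix}C(X,x)\\V(x)\end{pmatrix},\qquad z=G^{-1}b,\qquad t=C(x,x)-b^\top z.$$
The equations $Gz=b$ give $t=\|\psi(x)-\sum_{i\le m}z_i\psi(x_i)\|^2$. The cofactor formula for $G$ bordered by $b$ and $C(x,x)$ gives
$$F(X^{i\to x})=z_i^2F(X)+t\,F(X\setminus x_i).$$
Since $m>p$, some point can be removed from $X$ without lowering the rank of $V_X$. For that point, $F(X\setminus x_i)>0$ by Lemma 1.3(3). The left side of (11) is thus at least a positive multiple of $t+\sum_{i\le m}z_i^2$. This in turn is at least a positive multiple of $\|\psi(x)\|^2$, which proves (11).

*Step 3.* Let $m$ be the sample size in Theorem 5.2, or $m=p+1$ in Theorem 5.3. In the latter case, $F(A\cup x)=C(x,x)>0$ for large $x$. So in both cases $F>0$ on a set of positive $\mu^{\otimes m}$-measure.

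Suppose that $\int F\,d\mu^{\otimes m}<\infty$. By Fubini's theorem, there is $X$ with $F(X)>0$ for which all the functions $x\mapsto F(X^{i\to x})$ are integrable. This contradicts Steps 1 and 2.

Hence $\int F\,d\mu^{\otimes m}=\infty$, and by Fatou's lemma the normalising constant of $F_\varepsilon$ tends to infinity. The mass of configurations inside a bounded set stays bounded, by Section B.3. So $\mathcal X_\varepsilon$ escapes.

### B.5 The remaining statements

*Proof of Theorem 5.3(2).* The size of an L-ensemble is a sum of independent Bernoulli variables with means $\gamma\lambda_i/(1+\gamma\lambda_i)$ [10]. Here the $\lambda_i$ are the eigenvalues of $L_\varepsilon$ on $L^2(\mu)$. Equivalently, they are those of $\int e^{i\varepsilon\omega\cdot x}\otimes e^{i\varepsilon\omega\cdot x}\,\mu(dx)$ on $L^2(\rho)$, so they increase with $\mu$. Thus the size is stochastically increasing in both $\gamma$ and $\mu$.

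We may therefore restrict $\mu$ to a ball whose interior contains at least $m$ points of $S$. We may also replace $\gamma$ by $\alpha/\tau_k$, where $k$ is the level of $m$ for the restricted measure. By part 1, the limiting probability of size $n$ is proportional to $\alpha^nZ_n$, where $Z_n$ does not depend on $\alpha$ and $Z_m>0$. Let $\alpha\to\infty$. ∎

*Proof of Corollary 6.1.* Let $x,x'\in S$ and $K\ge1$. For $\|\xi\|\le K$, formula (6) (or direct inspection if $k=0$) gives
$$|\hat R_x(\xi)-\hat R_{x'}(\xi)|\lesssim K\|x-x'\|\min(1,\|\xi\|)^k.$$
Hence
$$L_\varepsilon[R_x-R_{x'}]\lesssim K^2\|x-x'\|^2\tau_k+T(K/\varepsilon).$$
The upper limit of $T(K/\varepsilon)/\tau_k$ is $0$ if $k<r$, and $K^{-\beta}$ if $k=r$. So the kernels $C^\varepsilon/\tau_k$ are asymptotically equicontinuous, and they converge uniformly on $S\times S$. By (10), $V^\varepsilon\to V$ uniformly.

Thus $F_\varepsilon\to F$ uniformly on each $S^m$, with $F$ continuous and $F_\varepsilon\le c^m$. Since $\mu_n^{\otimes m}\to\mu^{\otimes m}$ weakly, the result follows. ∎

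## Appendix C. Proof of Theorem 5.1

**1 ⇒ 2.** For non-degenerate kernels, this is Theorem 5.2. For degenerate kernels, use Andréief's identity
$$\det(L_\varepsilon)_X=\frac1{m!}\int\big|\det(e^{i\varepsilon\omega_a\cdot x_b})_{a,b}\big|^2\,d\rho^{\otimes m}.$$
Expand the inner determinant in powers of $\varepsilon$. If the ensemble is defined, some coefficient is non-zero in $L^2(\rho^{\otimes m}\otimes\mu^{\otimes m})$. Let $D_N$ be the first one. Both measures have compact support, so $\varepsilon^{-2N}\det(L_\varepsilon)_X\to\frac1{m!}\int|D_N|^2d\rho^{\otimes m}$ in $L^1(\mu^{\otimes m})$.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** If $r=\infty$, the kernel is regular by Lemma A.1. Assume $r<\infty$. Then $\rho$ has unbounded support, so the kernel is non-degenerate.

*Step 0: the ensembles are defined.* Let $x_1,\dots,x_m$ be distinct. Choose a direction $\theta$ for which the $\theta\cdot x_b$ are distinct, and distinct points $t_a\theta$ in the support of $\rho$. Then $\det(e^{i\varepsilon t_a\theta\cdot x_b})$ is asymptotic to a non-zero multiple of $\varepsilon^{m(m-1)/2}$. So for small $\varepsilon$ the functions $e^{i\varepsilon\omega\cdot x_b}$ are independent in $L^2(\rho)$, and $\det(L_\varepsilon)_X>0$.

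*Step 1: determinants of sizes $p$ and $p+1$.* Apply Section B.2 with $S=\mathbb R^d$, $k=r$ and $\gamma=1/s_r$. Let $A'$ be any set of $p$ points that is unisolvent for $\mathcal P_{<r}$, with residuals $R'_x$. Proposition B.1, equations (9) and (10), and Lemma 1.3(3) give
$$\frac{\det(L_\varepsilon)_{A'}}{\det\Sigma}\to\det(V_{A'})^2>0,\qquad\frac{\det(L_\varepsilon)_{A'\cup x}}{\det\Sigma}=\det(V_{A'})^2L_\varepsilon[R'_x]+o(s_r).\tag{12}$$
They also give $\det(L_\varepsilon)_X=O(s_r\det\Sigma)$ for every $X$ of size $p+1$.

*Step 2: a regularly varying normalisation.* Choose $x_0$ with $R_{x_0}\notin\mathcal U_{r+1}$. Put $X_0=A\cup x_0$ and
$$a(\varepsilon)=L_\varepsilon[R_{x_0}],\qquad b(\varepsilon)=\det(L_\varepsilon)_{X_0}/\det\Sigma=a(\varepsilon)+o(s_r).$$
By Lemma A.2 and (1), $\limsup b/s_r>0$.

Given $X$ of size $p+1$, consider the ensemble of size $p+1$ on the ground set $X\cup X_0$. By Step 1, the probability of $X_0$ has a positive upper limit. It converges by hypothesis, so its limit is positive. Hence
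$$\det(L_\varepsilon)_X/\det(L_\varepsilon)_{X_0}\ \text{ has a finite limit for every $X$ of size }p+1.\tag{13}$$

Now $b(\lambda\varepsilon)=\det(L_\varepsilon)_{\lambda X_0}/\det(L_\varepsilon)_{\lambda A}$. By (12) and (13), $b(\lambda\varepsilon)/b(\varepsilon)$ has a finite limit for every $\lambda>0$. Applying this to $1/\lambda$ shows that the limit is positive. So $b$ is regularly varying at $0$. Its index $\beta$ is non-negative, since $b$ is bounded.

By locally uniform convergence and Lemma A.2,
$$b(\varepsilon)\asymp\int_1^2b(\lambda\varepsilon)\,d\lambda\asymp s_r(\varepsilon).$$
Therefore $a\sim b\asymp s_r$.

*Step 3: polarisation.* By (12), (13) and Step 2, $L_\varepsilon[R'_x]/a(\varepsilon)$ converges for every unisolvent $A'$ and every $x$.

Let $u\in\mathcal U_r(\mathbb R^d)$. Choose a translate $A'$ of $A$ whose first Lagrange polynomial $\ell_1'$ has no zero on the support of $u$. Take $x$ and $y$ in this support. Replacing the first node of $A'$ by $y$ gives another unisolvent set, and its residual at $x$ is
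$$R'_x-\frac{\ell_1'(x)}{\ell_1'(y)}R'_y .$$
Expanding the quadratic form at this residual shows that $L_\varepsilon[R'_x,R'_y]/a(\varepsilon)$ converges. Since $u=\int R'_x\,du(x)$, the ratio $L_\varepsilon[u]/a(\varepsilon)$ converges. So does $L_\varepsilon[u,v]/a(\varepsilon)$, for all $u,v\in\mathcal U_r(\mathbb R^d)$.

*Step 4: the spectral tail.* For $h\in\mathbb R^d$, let $z=(\delta_h-\delta_0)^{*r}$. The measures $|\hat z|^2\rho_\varepsilon/a(\varepsilon)$ have bounded mass. Their Fourier transforms $y\mapsto L_\varepsilon[z*\delta_y,z]/a(\varepsilon)$ converge pointwise, so the measures converge vaguely.

For each $\xi\ne0$, some $h$ gives $\hat z(\xi)\ne0$. Hence $\rho_\varepsilon/a(\varepsilon)$ converges vaguely on $\mathbb R^d\setminus\{0\}$ to a Radon measure $\nu$. Regular variation of $a$ gives $\nu(B/\lambda)=\lambda^\beta\nu(B)$. In particular, $\nu$ charges no sphere centred at $0$.

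Suppose that $\beta>0$. Since $T(\lambda/\varepsilon)\le s_r(\varepsilon/\lambda)\lesssim a(\varepsilon/\lambda)$, we have $\limsup T(\lambda/\varepsilon)/a(\varepsilon)\lesssim\lambda^{-\beta}$. No mass is lost at infinity, so
$$T(1/\varepsilon)/a(\varepsilon)\to\nu(\|\xi\|>1)<\infty.$$
The limit is positive, by the definition of $r$ and because $a\asymp s_r$. Thus $T$ is regularly varying of index $-\beta$.

Suppose that $\beta=0$. Then $s_1\ge s_r\asymp a$ is not $O(\varepsilon)$, and Lemma A.1 forces $r=1$. Now $a(\varepsilon)=2(1-f(\varepsilon\|x_0-a_1\|))$, so $1-f$ is slowly varying. ∎

## Appendix D. Proof of Theorem 5.4

Put $\nu_\varepsilon=\gamma\rho_\varepsilon$. Call $h$ *Hermitian* if $h(-\xi)=\overline{h(\xi)}$. The space $\mathcal H_\varepsilon$ consists of the functions $\int e^{-i\xi\cdot x}h\,d\nu_\varepsilon$, with $h\in L^2(\nu_\varepsilon)$ Hermitian, and their norm is $\|h\|_{L^2(\nu_\varepsilon)}$.

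In part 1, set $k=r$ and $\nu=\alpha\nu_\beta=\vartheta\|\xi\|^{-d-\beta}d\xi$. To a compactly supported $g$ with $\mathcal E(g)<\infty$ we associate $h_g=(2\pi)^{-d}\vartheta^{-1}\|\xi\|^{d+\beta}\hat g$. Then $g=\int e^{-i\xi\cdot x}h_g\,d\nu$ and $\mathcal E(g)=\|h_g\|^2_{L^2(\nu)}$.

### D.1 A technical lemma

We work in the setting of part 1. Let $E(\xi,x)=e_r(\xi\cdot x)$ for $\|\xi\|\le1$, and $E(\xi,x)=e^{i\xi\cdot x}$ otherwise. For Hermitian $h\in L^2(\nu)$, the function
$$Jh(x)=\int\overline{E(\xi,x)}\,h(\xi)\,d\nu$$
is real and continuous. If $z$ is a compactly supported measure that annihilates $\mathcal P_{<r}$, then
$$z(Jh)=\int\bar{\hat z}\,h\,d\nu.\tag{14}$$
Such functions $\hat z$ are total in $L^2(\nu)$. To see this, take $z=(\delta_y-\delta_0)^{*r}*\delta_x$ with $x,y$ arbitrary, and use uniqueness for Fourier transforms of finite measures.

**Lemma D.1.** Let $g=Jh+P$ with $P\in\mathcal P_{<r}$, and suppose that $g\in L^2(\mu)$. Then there are $g_n\in C_c^\infty$ that converge to $g$ locally uniformly and in $L^2(\mu)$, with $\mathcal E(g_n)\to\|h\|^2_{L^2(\nu)}$.

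*Proof.* Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\chi_j=\chi(2^{-j}\cdot)$ and
$$G_N=\frac1N\sum_{j=N+1}^{2N}\chi_j\,g.$$
Then $G_N\to g$ locally uniformly and in $L^2(\mu)$. We show that $\mathcal E(G_N)$ is bounded.

For $j\ge0$, write $g=b_j+P_j$, where
$$b_j(x)=\int_{\|\xi\|>2^{-j}}e^{-i\xi\cdot x}h\,d\nu+\int_{\|\xi\|\le2^{-j}}\overline{e_r(\xi\cdot x)}\,h\,d\nu,$$
$$P_j(x)=P(x)-\sum_{n<r}\int_{2^{-j}<\|\xi\|\le1}\frac{(-i\xi\cdot x)^n}{n!}h\,d\nu .$$

*The terms $b_j$.* Take $j=0$ first. The first integral has norm $O(\|h\|)$ in the Sobolev space $H^{(d+\beta)/2}$. Each derivative of the second is $O(\|h\|)$ on the support of $\chi$, because $2r>\beta$. Hence $\mathcal E(\chi b_0)\lesssim\|h\|^2$. The dilation $G\mapsto2^{j\beta/2}G(2^{-j}\cdot)$ preserves $\mathcal E$ and acts isometrically on $h$. So $\mathcal E(\chi_jb_j)\lesssim\|h\|^2$ for all $j$.

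*The terms $P_j$.* Let $x^{\mathbf a}$ be a monomial of degree $n\le r-1\le\beta/2$, and let $c_j$ be its coefficient in $P_j$. By the Cauchy–Schwarz inequality, $c_j=O(2^{j(\beta/2-n)})$ if $n<\beta/2$, and $c_j=O(\sqrt j)$ if $n=\beta/2$. Also
$$\mathcal E(x^{\mathbf a}\chi_j)=2^{j(2n-\beta)}\mathcal E(x^{\mathbf a}\chi).$$
So the monomials with $n<\beta/2$ make a bounded contribution to $\mathcal E(G_N)$.

If $n=\beta/2$, the functions $x^{\mathbf a}\chi_j$ are isometric dilates of one another. Their Fourier transforms are Schwartz functions, and a change of variables gives
$$|\mathcal E(x^{\mathbf a}\chi_i,x^{\mathbf a}\chi_j)|\lesssim2^{-|i-j|(d+\beta/2)}.$$
Therefore
$$\mathcal E\Big(\frac1N\sum_{j=N+1}^{2N}c_jx^{\mathbf a}\chi_j\Big)\lesssim\frac1{N^2}\sum_{j=N+1}^{2N}c_j^2=O(1).$$

*Conclusion.* The functions $h_{G_N}$ are bounded in $L^2(\nu)$. For $z$ as in (14), $\int\bar{\hat z}h_{G_N}d\nu=z(G_N)\to z(g)=\int\bar{\hat z}h\,d\nu$. So $h_{G_N}\to h$ weakly. By Mazur's lemma, convex combinations of the tails of this sequence converge in norm. The same combinations of the $G_N$ still converge to $g$ locally uniformly and in $L^2(\mu)$. They are continuous and compactly supported, so mollifying them gives the $g_n$. ∎

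### D.2 Proof of the theorem

Fix a measure $u$ with finite support in $S$. Let $\mathcal A(u)$ be the set of compactly supported $v\in L^2(\mu)$ for which $u-v\mu$ annihilates $\mathcal P_{<k}$. It is non-empty, because a polynomial that vanishes $\mu$-almost everywhere vanishes on $S$.

Writing $u=(u-v\mu)+v\mu$ in (4) and using the Cauchy–Schwarz inequality, we get
$$K_\varepsilon[u]\le\int|\widehat{u-v\mu}|^2d\nu_\varepsilon+\|v\|^2_{L^2(\mu)}\qquad\text{for }v\in\mathcal A(u).\tag{15}$$
Choose $v_j\in\mathcal A(\delta_{a_j})$, with the nodes of Section B.1. Then $\sum_j\ell_j(x)v_j\in\mathcal A(\delta_x)$. By (15), (8) and (2),
$$K_\varepsilon(x,x)\lesssim\langle x\rangle^{2k}(1+\gamma s_k),$$
and $\gamma s_k$ is bounded in both parts of the theorem. By Lemma 2.1 and polarisation, it remains only to identify $\lim K_\varepsilon[u]$.

We shall use one fact from linear algebra.

(∗) If $G\in L^2_{\rm loc}(\mu)$ satisfies $\int Gv\,d\mu=0$ for all $v\in\mathcal A(0)$, then $G$ agrees $\mu$-almost everywhere with an element of $\mathcal P_{<k}$.

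This holds because a linear functional that vanishes on the common kernel of finitely many functionals is a combination of them.

**Part 1, lower bound.** Let $g\in C_c^\infty$.

In case (a), put $g_\varepsilon=\int e^{-i\xi\cdot x}h_g\,d\nu_\varepsilon$. We have $|h_g|\lesssim\min(1,\|\xi\|)^{d+\beta}$. By (5), the $g_\varepsilon$ are uniformly bounded and converge pointwise to $g$, and $\|g_\varepsilon\|^2_{\mathcal H_\varepsilon}\to\mathcal E(g)$. Since $\mu$ is finite, $g_\varepsilon\to g$ in $L^2(\mu)$.

In case (b), put $g_\varepsilon=g$. By Karamata's theorem, the density $n_\varepsilon$ of $\nu_\varepsilon$ satisfies
$$n_\varepsilon(\xi)\sim\vartheta\,\varrho(\|\xi\|/\varepsilon)/\varrho(1/\varepsilon)\to\vartheta\|\xi\|^{-d-\beta}.$$
Potter's bound and the local boundedness of $1/\varrho$ give $1/n_\varepsilon(\xi)\lesssim\langle\xi\rangle^{d+\beta+1}$. By dominated convergence,
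$$\|g\|^2_{\mathcal H_\varepsilon}=(2\pi)^{-2d}\int|\hat g|^2/n_\varepsilon\,d\xi\to\mathcal E(g).$$

In both cases, inserting $g_\varepsilon$ in (4) gives $\liminf K_\varepsilon[u]\ge K_\star[u]$.

**Part 1, upper bound.** Let $(h,g_0)$ be the element of least norm in the closure of the affine set
$$\{(\widehat{u-v\mu},\,v):v\in\mathcal A(u)\}\subset L^2(\nu)\oplus L^2(\mu).$$
Let $I$ be its squared norm. By (15) and (5), $\limsup K_\varepsilon[u]\le I$.

The pair $(h,g_0)$ is orthogonal to $(-\widehat{v\mu},v)$ for every $v\in\mathcal A(0)$. By (14) and (∗), $g_0$ agrees $\mu$-almost everywhere with $g=Jh+P$, for some $P\in\mathcal P_{<r}$. Pairing $(h,g_0)$ with any element of the affine set gives
$$I=(u-v\mu)(g)+\int vg\,d\mu=u(g).$$
Therefore
$$I=2u(g)-\|h\|^2_{L^2(\nu)}-\|g\|^2_{L^2(\mu)}\le K_\star[u],$$
where the inequality is Lemma D.1. This proves part 1.

**Part 2.** The projection onto $\mathcal F=\mathcal P_{<k}\cap L^2(\mu)$ has kernel given by
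$$K_{\mathcal F}[u]=\sup_{P\in\mathcal F}\{2u(P)-\|P\|_{L^2(\mu)}^2\}.$$

Let $\chi$ be a real Schwartz function with $\chi(0)=1$, whose Fourier transform is supported in the neighbourhood where $\rho$ dominates a multiple of Lebesgue measure. Each function $x^{\mathbf a}\chi(x)$ belongs to the reproducing kernel Hilbert space of $L_1$. For $P\in\mathcal F$, the function $g_\varepsilon(x)=P(x)\chi(\varepsilon x)$ therefore satisfies
$$\|g_\varepsilon\|^2_{\mathcal H_\varepsilon}\lesssim\gamma^{-1}\varepsilon^{2-2k}\to0.$$
It converges to $P$ pointwise and in $L^2(\mu)$. So $\liminf K_\varepsilon[u]\ge K_{\mathcal F}[u]$.

Conversely, the first term in (15) is $O(\gamma s_k)\to0$. Hence $\limsup K_\varepsilon[u]\le\|g\|^2_{L^2(\mu)}$, where $g$ is the element of least norm in the closure of $\mathcal A(u)$. By (∗), $g\in\mathcal F$. For any $v\in\mathcal A(u)$ we have $\|g\|^2_{L^2(\mu)}=\int vg\,d\mu=u(g)$. Thus
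$$\|g\|^2_{L^2(\mu)}=2u(g)-\|g\|^2_{L^2(\mu)}\le K_{\mathcal F}[u].\qquad∎$$
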